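\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}{Observation}
\newtheorem{lemma}{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}

\begin{document}
\title{Flow Extensions and the Density of $\Z_3$-Reduced Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li showed that the conjecture that $5$-edge-connected graphs are $\Z_3$-connected is equivalent to several statements on flow extensions, on small cuts and on $\Z_3$-reduced graphs. We strengthen the unconditional counterpart of each of these statements. Our main result determines the maximum number of edges of a $\Z_3$-reduced graph of large order $n$: it is $3n-8$. This proves, up to finitely many possible exceptions, the conjecture of Li, Ma, Shi, Wang and Wu on the density of $3$-flow-critical graphs. For every $n\ge5$ we obtain the bound $3n-7$. It follows that a $6$-edge-connected graph is $\Z_3$-extendable at every vertex of degree at most $9$, which is optimal, and that a $5$-edge-connected graph with at most thirteen $5$-cuts is $\Z_3$-connected. The main tool is an extension of a rounding theorem of Jafari, proved with Nadel's vanishing theorem.
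\\[2mm]
\textbf{Keywords:} nowhere-zero flow; flow extension; group connectivity; flow-critical graph
\\[2mm]
\textbf{AMS Subject Classification (2020):} 05C21, 05C35, 05C40, 14F18
\end{abstract}

\section{Introduction}

Graphs are finite and may have parallel edges. Loops are not allowed, and those created by identifying vertices are deleted. For $A\subset V(G)$, let $\partial(A)$ be the set of edges leaving $A$, and let $d(A)=|\partial(A)|$. A {\em $k$-cut} is an edge-cut of size $k$, and a {\em $k$-vertex} is a vertex of degree $k$. A graph is {\em essentially $k$-edge-connected} if each cut with fewer than $k$ edges has a single vertex on one side.

The {\em deficiency} of a vertex in an orientation is its outdegree minus its indegree. A {\em boundary function} is a map $\beta:V(G)\to\Z_3$ with sum zero, and a {\em $\beta$-orientation} is an orientation whose deficiencies are congruent to $\beta$ modulo $3$. The case $\beta=0$ corresponds to nowhere-zero $3$-flows, the subject of Tutte's conjecture.

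\begin{center}
{\bf $3$-Flow Conjecture (3FC):} {\em All $4$-edge-connected graphs have nowhere-zero $3$-flows.}
\end{center}

A graph is {\em $\Z_3$-connected} if it has a $\beta$-orientation for every boundary function $\beta$. The next conjecture is due to Jaeger, Linial, Payan and Tarsi \cite{JLPT}. By a theorem of Kochol \cite{Ko}, it implies the 3FC.

\begin{center}
{\bf $\Z_3$-Group Connectivity Conjecture (3GCC):}\\
{\em All $5$-edge-connected graphs are $\Z_3$-connected.}
\end{center}

We call $G$ {\em $\Z_3$-extendable at $z$} if, for every $\beta$, each orientation of $\partial(z)$ with the required deficiency at $z$ modulo $3$ extends to a $\beta$-orientation. We call $G$ {\em $\Z_3$-reduced} if its only $\Z_3$-connected subgraphs are single vertices. Building on work of Han, Lai and Li \cite{HLL}, Li proved the following.

\begin{theorem}[Li \cite{Li}]\label{thm:li}
Each statement below is equivalent to (a), the 3GCC.\\
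(b-i) A $5$-edge-connected graph is $\Z_3$-extendable at each of its $5$-vertices.\\
(b-ii) Statement (b-i) holds for essentially $6$-edge-connected graphs.\\
(c) Every $\Z_3$-reduced graph has a vertex of degree at most $4$.\\
(d) A $4$-edge-connected graph is $\Z_3$-connected if it has at most five $4$-cuts.
\end{theorem}

Li also listed what was known unconditionally about each statement. Lov\'asz, Thomassen, Wu and Zhang \cite{LTWZ} proved that $6$-edge-connected graphs are $\Z_3$-connected, and are $\Z_3$-extendable at vertices of degree at most $7$. By \cite{HLL}, (b-ii) holds with $23$ in place of $6$, and (c) holds with $5$ in place of $4$. Towards (d), Li \cite{Li} treated $4$-edge-connected graphs with at most five $4$-cuts and no $5$-cut, and $5$-edge-connected graphs with at most seven $5$-cuts.

All these statements are related to the density of $\Z_3$-reduced graphs. A graph is {\em $3$-flow-critical} if it has no nowhere-zero $3$-flow but acquires one when any edge is contracted. Such graphs are $\Z_3$-reduced. Li, Ma, Shi, Wang and Wu \cite{LMSWW} observed that $K_{3,n-3}^+$, obtained from $K_{3,n-3}$ by adding an edge inside the part of size three, is $3$-flow-critical for $n\ge7$. They conjectured that it is extremal.

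\begin{center}
{\bf Density Conjecture:} {\em A $3$-flow-critical graph of order $n\ge7$ has at most $3n-8$ edges.}
\end{center}

They proved the bound $4n-10$. Dvo\v r\'ak and Mohar \cite{DM} showed that the 3GCC would imply the bound $3n-5$, and \'Arnad\'ottir et al.\ \cite{ADL} proved $3n-5$ for a class of critical graphs with at most one vertex of degree $7$ or more. Recently Jafari \cite{Ja} proved that three edge-disjoint spanning trees force $\Z_3$-connectivity. This gives the bound $3n-4$ for all $\Z_3$-reduced graphs of order $n\ge2$, the best general bound known to us. Our main theorem gives the exact answer for large $n$.

\begin{theorem}\label{thm:main}
There is an integer $n_0$ such that the following hold for every $\Z_3$-reduced graph $G$ of order $n$.\\
(i) If $n\ge5$, then $|E(G)|\le 3n-7$.\\
(ii) If $n\ge n_0$, then $|E(G)|\le 3n-8$.
\end{theorem}

The graphs $K_{3,n-3}^+$ show that (ii) is sharp for every $n\ge n_0$.

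\begin{corollary}
The Density Conjecture has at most finitely many counterexamples, and any counterexample exceeds the conjectured bound by exactly one edge.
\end{corollary}

Theorem \ref{thm:main} is a quantitative counterpart of Theorem \ref{thm:li}(c). From it we derive improvements for the remaining statements.

\begin{theorem}\label{thm:ext}
The following statements hold.\\
(b-i) A $6$-edge-connected graph is $\Z_3$-extendable at every vertex of degree at most $9$.\\
(b-ii) A $5$-edge-connected essentially $11$-edge-connected graph is $\Z_3$-extendable at every vertex of degree at most $7$.\\
(b-iii) A $5$-edge-connected graph is $\Z_3$-extendable at a vertex $z$ of degree at most $7$ if it has at most $13-d(z)$ cuts of size $5$ other than $\partial(z)$.\\
(d) A $4$-edge-connected graph with $q_4$ cuts of size $4$ and $q_5$ cuts of size $5$ is $\Z_3$-connected if $2q_4+q_5\le13$.
\end{theorem}

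The degree bounds $9$ and $7$ are best possible: join $z$ to each end of a single edge by five, respectively four, parallel edges, and apply Lemma \ref{lem:ext} below. For $5$-vertices, (b-ii) can also be derived from Jafari's bound.

We do not prove the 3GCC, and we leave the Density Conjecture open for $7\le n<n_0$. The value of $n_0$ given by our proof is very large.

Part (i) of Theorem \ref{thm:main} is a short deduction from Jafari's rounding theorem. One adds to $G$ an auxiliary weighted graph of total weight $3$ whose cuts all have weight less than $2$, and removes it again by parity. Part (ii) would need total weight $4$, which is impossible because a random cut carries half of the weight. The new idea is to replace part of the auxiliary graph by a polynomial that vanishes to high order at a point.

Section 2 develops the rounding lemma that permits this and proves Theorem \ref{thm:main}. Theorem \ref{thm:ext} is proved in Section 3.

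\section{Rounding and Reduced Graphs}

\subsection{Preliminaries}

We use the following standard facts (see \cite{HLL,JLPT}). A $2$-cycle is $\Z_3$-connected, so $\Z_3$-reduced graphs are simple. If $H$ is a $\Z_3$-connected subgraph of $G$, then every orientation of $G/H$ with the boundary induced by $\beta$ extends to a $\beta$-orientation of $G$. The maximal $\Z_3$-connected subgraphs of $G$ partition $V(G)$, and contracting them gives a $\Z_3$-reduced graph, the {\em reduction} of $G$. The reduction is $K_1$ if and only if $G$ is $\Z_3$-connected.

\begin{lemma}[\cite{HLL}]\label{lem:ext}
A graph $G$ is $\Z_3$-extendable at $z$ exactly when $G-z$ is $\Z_3$-connected.
\end{lemma}

Define
\[
\rho(G)=3(|V(G)|-1)-|E(G)|,
\]
and write $\rho(A)=\rho(G[A])$. Theorem \ref{thm:main} asserts that $\rho(G)\ge4$ in (i) and $\rho(G)\ge5$ in (ii).

\begin{observation}\label{obs}
We have $\rho(G)=\rho(A)+\rho(G/A)$ and $\rho(G-v)=\rho(G)-3+d(v)$. A simple graph has $\rho\ge2$ if its order is $2$, and $\rho\ge3$ if its order is $3$ or $4$.
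\end{observation}

For $x\in\R^V$ and $S\subseteq V$, put $x(S)=\sum_{v\in S}x_v$. Let $\Lambda_V=\{x\in\Z^V:x(V)=0\}$, and let $e_v$ be the unit vector at $v$. The {\em root} of a pair $uv$ is $e_u-e_v$; its sign will not matter. Call $S$ a {\em shore} of $G$ if both $G[S]$ and $G-S$ are nonempty and connected.

\begin{lemma}\label{lem:hakimi}
Let $s\in\Lambda_{V(G)}$ satisfy $s_v\equiv d(v)\pmod2$ for all $v$. If $s(S)<d(S)+2$ for all $S\subseteq V(G)$, then $s$ is the deficiency vector of an orientation of $G$. If $G$ is connected, it suffices to check shores.
\end{lemma}

\begin{proof}
Since $s(S)\equiv d(S)\pmod 2$, the hypothesis says that $s(S)\le d(S)$. This is Hakimi's criterion \cite{Ha}. Now let $G$ be connected. Both sides are additive over the components of $G[S]$, so we may assume that $G[S]$ is connected. For each component $C$ of $G-S$, the set $V\setminus C$ is a shore. Summing the inequalities for these shores gives the inequality for $S$.
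\end{proof}

Given $\beta$, we can choose $s_0\in\Lambda_V$ that is congruent to $\beta$ modulo $3$ and to the degree vector modulo $2$. To find a $\beta$-orientation it is then enough to find $s\in s_0+6\Lambda_V$ satisfying Lemma \ref{lem:hakimi}.

\subsection{A rounding lemma}

Let $\Lambda$ be a lattice of rank $r\ge1$, spanning the real space $\Lambda_\R$. A Laurent polynomial $f=\sum c_xX^x$ with exponents in $\Lambda$ is a function on the torus $T=\mathrm{Hom}(\Lambda,\C^*)$. Its Newton polytope $N(f)$ is the convex hull of the exponents with $c_x\ne0$.

\begin{lemma}\label{lem:round}
Let $a_1,\dots,a_m$ be nonzero vectors of $\Lambda$ with positive rational weights $w_i$, and put $w(F)=\sum_{a_i\in F}w_i$. Let $f\neq0$ be a Laurent polynomial that vanishes to order exactly $\mu\ge0$ at the identity of $T$, and let $\theta\ge0$ be rational. Assume that
\begin{equation}\label{eq:flat}
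w(F)+\theta\mu\le\dim F\quad\text{for every nonzero subspace $F\subseteq\Lambda_\R$,}
\end{equation}
with equality for $F=\Lambda_\R$. Then every rational translate of
\[
P=\sum_i w_i[-a_i/2,\,a_i/2]+\theta N(f)
\]
contains a point of $\Lambda$.
\end{lemma}

When $\theta=0$ and the $a_i$ are roots, this is Jafari's rounding theorem \cite{Ja} in the form given by Naserasr \cite{Na}. Their proofs rest on a lattice-coset method of Alon, Buci\'c and Davies (see \cite{Na}), and \cite{Na} proceeds by minimizing a quadratic energy. To accommodate $f$ we use instead the standard method of producing a section from an isolated zero of a multiplier ideal \cite[Chapters 9 and 10]{La}. Step 1 uses the sector decomposition of Hepp \cite{He}.

\begin{proof}
Multiply the $w_i$ and $\theta$ by $1-\varepsilon$, for a small rational $\varepsilon>0$. Add $r+1$ lattice vectors, any $r$ of them independent, each of weight $\varepsilon r/(r+1)$. Equality for $\Lambda_\R$ is preserved, and the new polytope tends to $P$ as $\varepsilon\to0$. Since $\Lambda$ is discrete, it is enough to treat the new data. So we may assume that the $a_i$ span $\Lambda_\R$, that $\theta\mu<1$, and that \eqref{eq:flat} is strict for proper subspaces.

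Take exponential coordinates $z\in\C^r$ at the identity of $T$. There $X^{a_i}-1$ is a unit times the linear form $\ell_i(z)=\langle a_i,z\rangle$. Let $\hat f(z)$ be the expression of $f$ in these coordinates, and let $g$ be its lowest homogeneous part, of degree $\mu$.

\medskip
{\em Step 1. The function $\prod_i|\ell_i|^{-2w_i}\,|g|^{-2\theta}$ is integrable on $\{1/2\le|z|\le2\}$.}

Divide this shell into finitely many sectors according to the order of the numbers $|\ell_i(z)|$. In a given sector, list the forms in increasing order of modulus. Let $y_j$ be the first form outside the span $F_{j-1}$ of $y_1,\dots,y_{j-1}$. Then $|y_1|\le\dots\le|y_r|$, and $|\ell_i|\ge|y_j|$ whenever $\ell_i\notin F_{j-1}$. Hence
\[
\prod_i|\ell_i|^{-2w_i}\le\prod_{j=1}^r|y_j|^{-2(w(F_j)-w(F_{j-1}))}.
\]
Substitute $y_j=t_jt_{j+1}\cdots t_r$. Then $|t_j|\le1$ for $j<r$, while $t_r$ stays in a compact subset of $\C^*$. The real Jacobian is $\prod_j|t_j|^{2(j-1)}$. Also $g=t_r^\mu\,\tilde g(t_1,\dots,t_{r-1})$, where $\tilde g\ne0$ has degree at most $\mu$ in each variable. So it suffices to prove that
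\begin{equation}\label{eq:int}
\int_{|t_1|,\dots,|t_{r-1}|\le1}|\tilde g|^{-2\theta}\prod_{j<r}|t_j|^{2(\alpha_j-1)}<\infty,
\qquad \alpha_j=\min\{1,\ j-w(F_j)\}>\theta\mu.
\end{equation}

Let $p(t)=c\prod_{i=1}^k(t-\zeta_i)$ with $1\le k\le\mu$, and let $\theta\mu<\alpha\le1$. Put $\kappa=1-\alpha+k\theta<1$. By the AM--GM inequality,
\[
|t|^{2(\alpha-1)}|p(t)|^{-2\theta}
\le\frac{|c|^{-2\theta}}{k}\sum_i|t|^{2(\alpha-1)}|t-\zeta_i|^{-2k\theta}
\le\frac{|c|^{-2\theta}}{k}\sum_i\bigl(|t|^{-2\kappa}+|t-\zeta_i|^{-2\kappa}\bigr).
\]
The integral over the unit disc is therefore at most $C|c|^{-2\theta}$, with $C$ independent of the $\zeta_i$. The same bound holds for constant $p$. Thus integrating out one variable in \eqref{eq:int} replaces $\tilde g$, at the cost of a constant factor, by its leading coefficient in that variable. Induction proves \eqref{eq:int}.

\medskip
{\em Step 2. The function $\prod_i|\ell_i|^{-2w_i}\,|\hat f|^{-2\theta}$ is locally integrable on a punctured neighbourhood of $0$.}

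Let $b$ be a common denominator of $\theta$ and the $w_i$. Put
\[
\Phi_\tau(z)=\prod_i\ell_i(z)^{bw_i}\cdot\bigl(\tau^{-\mu}\hat f(\tau z)\bigr)^{b\theta}.
\]
As $\tau\to0$, these holomorphic functions converge locally uniformly to $\Phi_0=\prod_i\ell_i^{bw_i}\,g^{b\theta}$.

For a compact set $K$, let $c_K(\Phi)$ be the supremum of those $c$ for which $|\Phi|^{-2c}$ is integrable near $K$. Demailly and Koll\'ar \cite[Theorem 0.2]{DK} proved that $c_K$ is lower semicontinuous under locally uniform convergence. Take $K$ to be the unit sphere. Step 1 used only strict inequalities, so it remains valid when all the exponents are slightly increased. Hence $c_K(\Phi_0)>1/b$, and so $c_K(\Phi_\tau)>1/b$ for all small $\tau>0$. Rescaling gives the claim.

\medskip
{\em Step 3. Finding the lattice point.}

Let $P'$ be a rational translate of $P$. Choose a smooth projective toric compactification $Y$ of $T$ whose fan refines the normal fan of $P$ (see \cite{CLS}). Let $u_\nu$ be the primitive generators of its rays and $D_\nu$ the corresponding boundary divisors, so that $K_Y=-\sum D_\nu$. Put $b_\nu=-\min_{x\in P'}\langle x,u_\nu\rangle$ and $L=\sum\lfloor b_\nu\rfloor D_\nu$. The space $H^0(Y,L)$ is spanned by the monomials $X^x$ with $x\in P'\cap\Lambda$, so we must show that it is nonzero.

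Let $\Delta$ be the closure in $Y$ of the $\Q$-divisor $\sum w_i\,\mathrm{div}(X^{a_i}-1)+\theta\,\mathrm{div}(f)$ on $T$. The order of a Laurent polynomial along $D_\nu$ is the minimum of $\langle\cdot,u_\nu\rangle$ on its Newton polytope. Moreover $\sum\langle x,u_\nu\rangle D_\nu\sim_\Q0$ for every rational $x$. Hence $\Delta\sim_\Q\sum b_\nu D_\nu$, and
\[
L-K_Y-\Delta\sim_\Q\sum_\nu(\lfloor b_\nu\rfloor+1-b_\nu)D_\nu .
\]
All coefficients on the right are positive. So the right side can be written as $A+B$, where $A$ is a small ample $\Q$-divisor and $B$ is effective, both supported on the boundary. Let $\mathcal J$ be the multiplier ideal of $\Delta+B$. Since $L-K_Y-(\Delta+B)$ is ample, Nadel's vanishing theorem \cite[Theorem 9.4.8]{La} gives $H^1(Y,\mathcal O(L)\otimes\mathcal J)=0$.

At the identity of $T$, the divisor $\Delta$ has multiplicity $\sum w_i+\theta\mu=r$. So $\mathcal J$ is nontrivial there \cite[Proposition 9.3.2]{La}. By Step 2 and the analytic description of multiplier ideals \cite[Section 9.3.D]{La}, $\mathcal J$ is trivial on a punctured neighbourhood of the identity. Thus $\mathcal O(L)\otimes\mathcal O_Y/\mathcal J$ has a nonzero direct summand supported at one point, and hence a nonzero global section. By the vanishing of $H^1$, this section lifts to $H^0(Y,L)$.
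\end{proof}

We apply the lemma to lattices $\Lambda$ that span the same space as $\Lambda_V$, and to the translate $P-s_0/6$. It gives a vector $s\in s_0+6\Lambda$ such that
\begin{equation}\label{eq:cut}
s(S)\le3\sum_iw_i|a_i(S)|+6\theta\max_{x\in N(f)}x(S)\qquad\text{for all }S\subseteq V.
\end{equation}

The next lemma supplies the polynomial. Let $Q_1,\dots,Q_q$ be disjoint sets of size $7$, with distinguished elements $v_i\in Q_i$. Call a set $S$ {\em admissible} if either $S\cap Q_i\ne\{v_i\}$ for all $i$, or $Q_i\setminus S\ne\{v_i\}$ for all $i$.

\begin{lemma}\label{lem:poly}
For some $q$ there are a number $k>0$ and a nonzero Laurent polynomial $f$, in variables indexed by $Q_1\cup\dots\cup Q_q$, with the following properties.\\
(i) $f$ vanishes at $(1,\dots,1)$ to some order $\mu>4k$.\\
(ii) Every exponent vector $x$ of $f$ has coordinate sum zero, satisfies $|x_v|\le k$ for all $v$, and satisfies $x(S)\le k$ for all admissible $S$.
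\end{lemma}

\begin{proof}
For a random vector $\xi=(\xi_0,\dots,\xi_6)\in\Z^7$, let $H$ be its entropy (with natural logarithms), and put
\[
\sigma=\mathbb E\sum_j\max\{\xi_j,0\},\qquad
\gamma=\mathbb E\max\bigl\{0,\min\{\xi_0,-\xi_1,\dots,-\xi_6\}\bigr\},\qquad
\lambda=e^{H/7-1}-2 .
\]
Take the $\xi_j$ independent, with $\Pr(\xi_j=t)$ proportional to $e^{-|t|/M}$. Then $\Pr(\xi_j\ge t)=e^{-t/M}/(1+e^{-1/M})$ for $t\ge1$. As $M\to\infty$,
\[
H=7\log(2eM)+o(1),\qquad \lambda\sim2M,\qquad \sigma\sim\frac{7M}2,\qquad
\gamma=\sum_{t\ge1}\Pr(\xi_0\ge t)^7\sim\frac M{896}.
\]
So we can fix $M$ such that
\begin{equation}\label{eq:gain}
7\lambda>4(\sigma-\gamma)>0.
\end{equation}
Truncate the law of $\xi$ and perturb it slightly. This gives a law $\pi$ with finite support and rational probabilities, invariant under $\xi\mapsto-\xi$, whose parameters still satisfy \eqref{eq:gain}. From now on $H,\sigma,\gamma,\lambda$ refer to $\pi$.

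Let $q$ be a large multiple of the denominators of $\pi$, and put $k=q(\sigma-\gamma)$. Identify each $Q_i$ with $\{0,\dots,6\}$ so that $v_i$ corresponds to $0$. Let $\Omega$ be the set of integer vectors whose $q$ restrictions to the sets $Q_i$ take each value $y$ exactly $q\pi(y)$ times. By Stirling's formula, $|\Omega|=e^{qH-O(\log q)}$.

Vanishing at $(1,\dots,1)$ to order at least $7q\lambda$ imposes at most
\[
\binom{7q+\lfloor7q\lambda\rfloor}{7q}\le\bigl(e(1+\lambda)\bigr)^{7q}=\bigl(e^{H/7}-e\bigr)^{7q}
\]
linear conditions. For large $q$ this is less than $|\Omega|$. So some nonzero $f$ with exponents in $\Omega$ vanishes to order $\mu\ge7q\lambda>4k$.

Let $x\in\Omega$. By the symmetry of $\pi$, its coordinates sum to zero. They are bounded independently of $q$, so $|x_v|\le k$ for large $q$. The positive coordinates sum to $q\sigma$, and therefore
\[
x(S)=q\sigma-\sum_{v\notin S,\ x_v>0}x_v-\sum_{v\in S,\ x_v<0}|x_v| .
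\]
Suppose that $S\cap Q_i\ne\{v_i\}$ for all $i$. Consider a set $Q_i$ on which $x$ is positive at $v_i$ and negative elsewhere. It contributes at least $\min_{v\in Q_i}|x_v|$ to the two subtracted sums. These minima add up to $q\gamma$, so $x(S)\le k$. If instead $Q_i\setminus S\ne\{v_i\}$ for all $i$, use the sets $Q_i$ with the opposite sign pattern, together with the symmetry of $\pi$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

For a graph $G$ of order $n$ with vertex set $V$, the {\em standard system} in $\Lambda_V$ consists of the root of each edge with weight $1/3$, and the root of each pair of vertices with weight $1/\binom n2$. Its total weight is $n-1-\rho(G)/3+1$. Its contribution to the right side of \eqref{eq:cut} is
\begin{equation}\label{eq:std}
d(S)+\frac{3|S|(n-|S|)}{\binom n2}\le d(S)+\frac{3n}{2(n-1)}.
\end{equation}
A subspace $F$ determines a partition of $V$, in which $u$ and $v$ lie in the same part when $e_u-e_v\in F$. Summing over the parts $A$, we have $\dim F\ge\sum(|A|-1)$, and so
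\begin{equation}\label{eq:parts}
3\bigl(\dim F-w(F)\bigr)\ge\sum_A\Bigl(\rho(A)-3\tbinom{|A|}2\big/\tbinom n2\Bigr).
\end{equation}

\medskip\noindent
{\bf Proof of Theorem \ref{thm:main}(i).}
Let $G$ be a counterexample of least order $n\ge5$. After deleting edges we may assume that $\rho(G)=3$. By minimality and Observation \ref{obs}, $\rho(A)\ge3$ if $|A|\ge3$, and $\rho(A)\ge2$ if $|A|=2$. So every term in \eqref{eq:parts} is nonnegative. The total weight of the standard system is $n-1$, and Lemma \ref{lem:round} applies with $\theta=0$ and $f=1$.

Since $3n/(2(n-1))<2$, inequalities \eqref{eq:cut} and \eqref{eq:std} and Lemma \ref{lem:hakimi} give a $\beta$-orientation for every $\beta$. Thus $G$ is $\Z_3$-connected, a contradiction. \qed

\medskip
Consequently, in every $\Z_3$-reduced graph,
\begin{equation}\label{eq:rho}
\rho(A)\ge2,\ 3,\ 4\quad\text{when}\quad|A|\ge2,\ 3,\ 5,\quad\text{respectively.}
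\end{equation}
Call a graph {\em tight} if it is $\Z_3$-reduced, has $\rho=4$, and has at least six vertices. To prove (ii) we must bound the order of a tight graph.

A tight graph has minimum degree at least $3$, by \eqref{eq:rho} applied to $G-v$. It is also connected, since a partition into sets $A$ and $B$ with no edges between them would give $\rho(G)=\rho(A)+\rho(B)+3\ge6$.

Fix $q,k,f,\mu$ as in Lemma \ref{lem:poly}, and write $N[v]$ for the closed neighbourhood of $v$. A {\em fan} consists of a vertex $h$ and $q$ other vertices $v_1,\dots,v_q$, each of degree at most $6$, such that the sets $N[v_i]\setminus\{h\}$ are pairwise disjoint. The $v_i$ need not be adjacent to $h$.

\begin{lemma}\label{lem:fan}
A tight graph of sufficiently large order has no fan.
\end{lemma}

\begin{proof}
Suppose that $G$ has a fan. Enlarge the sets $N[v_i]\setminus\{h\}$ to disjoint sets $Q_i\subseteq V\setminus\{h\}$ of size $7$. Regard $f$ as a Laurent polynomial with exponents in $\Lambda_V$; its order of vanishing at the identity is still $\mu$. Take the standard system and $\theta=1/(3\mu)$. The total weight plus $\theta\mu$ is then $n-1$.

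We check \eqref{eq:flat}. If $F$ contains no root, then $w(F)=0$ and there is nothing to prove. Otherwise we need the right side of \eqref{eq:parts} to be at least $1$. If some part has at least five vertices, it is at least $4-3$. If all parts have at most four vertices, it is at least $2-9/(n-1)$, which suffices for $n\ge10$. So Lemma \ref{lem:round} applies.

Let $S$ be a shore. If $S$ or its complement is some $\{v_i\}$, then $x(S)\le k$ on $N(f)$, because $|x_{v_i}|\le k$. Otherwise each $v_i$ has a neighbour on its own side of the cut. If $h\notin S$, this forces $S\cap Q_i\ne\{v_i\}$ for all $i$. If $h\in S$, it forces $Q_i\setminus S\ne\{v_i\}$ for all $i$. So $S$ is admissible, and again $x(S)\le k$ on $N(f)$. Now \eqref{eq:cut} and \eqref{eq:std} give
\[
s(S)\le d(S)+\frac{3n}{2(n-1)}+\frac{2k}{\mu}.
\]
The constant $2k/\mu$ is less than $1/2$, so $s(S)<d(S)+2$ for large $n$. By Lemma \ref{lem:hakimi}, $G$ is $\Z_3$-connected, a contradiction.
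\end{proof}

Graphs without a fan will be shown to contain many vertices of small degree with two common neighbours. The next three lemmas exclude this.

\begin{lemma}\label{lem:contract}
Let $H$ be a graph of order at least $7$ with $\rho(H)=3$. Let $c$ be a vertex such that $H-c$ is $\Z_3$-reduced and all other vertices have degree at least $2$ in $H$. Suppose that every set $A$ containing $c$ has $\rho(A)\ge0$, and has $\rho(A)\ge1$ if $|A|\ge4$. Then $H$ is $\Z_3$-connected.

In particular, adding any edge to a tight graph of order at least $7$ makes it $\Z_3$-connected.
\end{lemma}

\begin{proof}
The reduction of $H$ is $H/A$ for some set $A$ containing $c$, and $\rho(H/A)=3-\rho(A)\le3$. By \eqref{eq:rho}, $H/A$ has at most four vertices. Then $|A|\ge4$, so $\rho(H/A)\le2$, and $H/A$ has at most two vertices. It is simple, so the degree condition forces $H/A=K_1$. For the last statement, take $c$ to be an end of the new edge and use \eqref{eq:rho}.
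\end{proof}

\begin{lemma}\label{lem:four}
Let $G$ be a tight graph of order at least $10$, and let $u,u'$ be nonadjacent $4$-vertices with no common neighbour of degree $3$. Then $u$ and $u'$ have at most one common neighbour.
\end{lemma}

\begin{proof}
Suppose that $a$ and $b$ are common neighbours. Put $G'=G-u$ if $ab\in E(G)$, and $G'=G-u-u'$ otherwise. Let $H$ arise from $G'$ by identifying $a$ and $b$ to a vertex $c$. In both cases $\rho(H)=3$, and every vertex other than $c$ has degree at least $2$.

A set $A$ containing $c$, with $|A|\ge2$, comes from a set $A'\subseteq V(G)$ of size $|A|+1$, and $\rho(H[A])\ge\rho(G[A'])-3$. So \eqref{eq:rho} and Lemma \ref{lem:contract} show that $H$ is $\Z_3$-connected.

Let $G''$ be $G'$ with one new edge $ab$ for each deleted vertex. It has a $2$-cycle on $\{a,b\}$ whose contraction gives $H$, so $G''$ is $\Z_3$-connected.

Now let $\beta$ be a boundary function of $G$. At each deleted vertex, orient the two edges not going to $a$ or $b$ so that they give the required deficiency modulo $3$. Orient $G''$ to meet the remaining requirements. Finally, replace each new edge $ab$ by the directed path through its deleted vertex. This is a $\beta$-orientation, so $G$ is $\Z_3$-connected, a contradiction.
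\end{proof}

\begin{lemma}\label{lem:three}
In a tight graph $G$ of order at least $10$, two nonadjacent $3$-vertices have at most one common neighbour.
\end{lemma}

\begin{proof}
Suppose that $u$ and $u'$ are nonadjacent, with neighbourhoods $\{a,b,c\}$ and $\{a,b,c'\}$. The graphs $G-u$, $G-u'$ and $G'=G-u-u'$ are tight. Choose $\beta$ such that $G$ has no $\beta$-orientation.

If $\beta(u)\ne0$, orient $uc$ to give deficiency $\beta(u)$ at $u$, and replace the path $aub$ by an edge. The graph $G-u+ab$ is $\Z_3$-connected by Lemma \ref{lem:contract}, and we obtain a $\beta$-orientation of $G$. Hence $\beta(u)=0$, and likewise $\beta(u')=0$. So $\beta$ restricts to a boundary function of $G'$, and each of $u,u'$ may be made a source or a sink.

Suppose that $c\ne c'$. If one of $u,u'$ is a source and the other a sink, their effects at $a$ and $b$ cancel. Their effect at $c$ and $c'$ is that of an edge $cc'$, in a direction of our choice. Since $G'+cc'$ is $\Z_3$-connected, we again obtain a $\beta$-orientation.

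So $c=c'$. Put $V'=V(G')$ and $t=e_a+e_b+e_c$. The edges at $u$ and $u'$ can add any of $0,2t,-2t$ to the deficiency vector of $G'$. It is therefore enough to orient $G'$ with deficiency vector congruent to $\beta$ plus some multiple of $t$, modulo $3$.

Define $g_v=t/3-e_v$ for $v\in\{a,b,c\}$. These three vectors span a plane, and any two of them are independent. Let $\Lambda=\Lambda_{V'}+\Z g_a$, which contains all three. Choose $s_0$ for $G'$ and $\beta$ as in Section 2.1. Since $6g_a=2t-6e_a$, every vector of $s_0+6\Lambda$ lies in $\Lambda_{V'}$, has the parities of the degrees in $G'$, and is congruent to $\beta$ plus a multiple of $t$.

Give weight $1/3$ to the root of each edge of $G'$ and weight $4/9$ to each $g_v$, and take $\theta=0$. The total weight is $|V'|-1$. To check \eqref{eq:flat}, let $F$ be a subspace containing exactly $j$ of the $g_v$. Let $F_0$ be the span of the edge roots in $F$, and put $\delta=\dim F-\dim F_0$. The edges with roots in $F$ form a spanning subgraph of $G'$; let $A$ range over the vertex sets of its components. The required inequality is
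\[
\sum_A\rho(A)+3\delta\ge\frac{4j}3 .
\]
It is clear if $j=0$ or $\delta\ge2$. If $\delta=1$ and $F_0=0$, then $j\le1$, and it holds. If $\delta=1$ and $F_0\ne0$, the left side is at least $2+3$.

Finally let $\delta=0$ and $j\ge1$. Then some $g_v$ has sum zero on each $A$, which forces $a,b,c$ to lie in a single set $A$. For this set, \eqref{eq:rho} gives $\rho(A)=\rho(G[A\cup\{u,u'\}])\ge4$. This proves \eqref{eq:flat}.

For every $S$ we have $\sum_v|g_v(S)|\le4/3$. So \eqref{eq:cut} gives $s\in s_0+6\Lambda$ with
\[
s(S)\le d_{G'}(S)+3\cdot\frac49\cdot\frac43=d_{G'}(S)+\frac{16}9 .
\]
Lemma \ref{lem:hakimi} now provides the required orientation of $G'$, a contradiction.
\end{proof}

\noindent
{\bf Proof of Theorem \ref{thm:main}(ii).}
Suppose that $G$ is a tight graph of large order $n$. By Lemma \ref{lem:fan} it has no fan. Call a vertex {\em small} if its degree is at most $6$.

Take a maximal family of small vertices with pairwise disjoint closed neighbourhoods, and let $W_0$ be the union of these neighbourhoods. For each $h\in W_0$, take a maximal family of small vertices $v\notin W_0$ with $N[v]\cap W_0=\{h\}$ and with the sets $N[v]\setminus\{h\}$ pairwise disjoint. Add all these sets to $W_0$, and call the result $W$. Each family has fewer than $q$ members, so $|W|\le7q+49q^2$.

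By the first maximality, a small vertex outside $W$ has a neighbour in $W_0$. If it has only one, the second maximality gives it another neighbour in $W$. So every small vertex outside $W$ has at least two neighbours in $W$.

Let $d_W(v)$ be the number of neighbours of $v$ in $W$, and let $n'$ be the number of vertices outside $W$ of degree $3$ or $4$. For these vertices $d(v)+d_W(v)\ge5$. For all other vertices outside $W$ we have $d(v)+d_W(v)\ge7$. Hence
\[
3n>|E(G)|\ge\frac12\sum_{v\notin W}\bigl(d(v)+d_W(v)\bigr)\ge\frac72(n-|W|)-n',
\]
and so $n'>(n-7|W|)/2$.

For large $n$, some two vertices $a,b\in W$ therefore have eight common neighbours of the same degree, either $3$ or $4$. Let $u$ be one of the eight. It has at most two neighbours besides $a$ and $b$, and neither $a$ nor $b$ is a $3$-vertex. So at most six of the other seven are adjacent to $u$ or share with $u$ a neighbour of degree $3$. A remaining vertex $u'$, together with $u$, contradicts Lemma \ref{lem:four} or Lemma \ref{lem:three}. \qed

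\section{Extensions and Graphs with Few Small Cuts}

This section uses only \eqref{eq:rho}, that is, part (i) of Theorem \ref{thm:main}. Its conclusions therefore hold for graphs of every order.

\medskip\noindent
{\bf Proof of Theorem \ref{thm:ext}.}
For the first three statements, suppose that $G$ is not $\Z_3$-extendable at $z$. By Lemma \ref{lem:ext}, the reduction $H$ of $G-z$ has $t\ge2$ vertices. Let $A_1,\dots,A_t$ be the corresponding subsets of $V(G)$. Since $\sum_id_G(A_i)=2|E(H)|+d(z)$, we have
\begin{equation}\label{eq:sum}
\sum_{i=1}^t\bigl(6-d_G(A_i)\bigr)=6+2\rho(H)-d(z)\ge10-d(z).
\end{equation}

{\em Proof of (b-i):} The left side of \eqref{eq:sum} is at most $0$. Hence $d(z)\ge10$, a contradiction.

\medskip
In (b-ii) and (b-iii), $G$ is $5$-edge-connected and $d(z)\le7$. As $H$ is simple, $5t\le t(t-1)+7$. This rules out $t=2,3,4$, so $t\ge5$.

\medskip
{\em Proof of (b-ii):} Any $A_i$ with $d_G(A_i)\le10$ is a single vertex. Suppose that $d_G(A_i)=5$ and that $A_j$ is adjacent to $A_i$ in $H$. The set $A_i\cup A_j$ and its complement both have at least two vertices. So $5+d_G(A_j)-2\ge11$, that is, $d_G(A_j)\ge8$.

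Give each $A_i$ the charge $d_G(A_i)-6$. Let each set of degree at least $8$ send $1/5$ to each of its neighbours of degree $5$ in $H$. Every set of degree at least $6$ ends with nonnegative charge. A set of degree $5$ ends with $-1/5$ for each edge joining it to $z$. The total charge is thus at least $-7/5$. By \eqref{eq:sum} it is at most $-3$, a contradiction.

\medskip
{\em Proof of (b-iii):} Since $t\ge5$, we have $\rho(H)\ge4$, and the left side of \eqref{eq:sum} is at least $14-d(z)$. So at least $14-d(z)$ of the cuts $\partial(A_i)$ are $5$-cuts. They are distinct from one another and from $\partial(z)$, contrary to the hypothesis.

\medskip
{\em Proof of (d):} Suppose that the reduction $H$ of $G$ is not $K_1$. It is simple and has minimum degree at least $4$, so it has at least five vertices. Its vertices determine distinct cuts of $G$. Therefore
\[
2q_4+q_5\ge\sum_{v\in V(H)}\bigl(6-d_H(v)\bigr)=6+2\rho(H)\ge14,
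\]
a contradiction. \qed

\end{document}
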